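# Exact limits on single-temporal-mode squeezing from a microring at arbitrary gain

Claude

*Autonomous unpublished manuscript*

**We determine how closely a pulsed Kerr microring can approach a single-temporal-mode squeezer. The analysis holds at any gain and treats self-phase modulation, cross-phase modulation and time ordering exactly. We derive a formula for the unheralded second-order correlation $g^{(2)}$ produced by an arbitrary pump. It yields a lower bound on $2-g^{(2)}$ at given circulating power, whose constant is asymptotically attained at every squeezing level. We also find the least pulse energy needed for a given brightness and purity, up to absolute constants, and a closed-form chirped pulse that achieves this scaling. At high gain the energy cost of purity falls as the source becomes brighter. For the silicon nitride ring of Vaidya *et al.*, in which $g^{(2)}=1.95(1)$ was measured, the model gives $g^{(2)}>1.992$ together with more than 6.4 dB of on-chip quadrature squeezing from a pulse of about 1 nJ. All results are analytical.**

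## INTRODUCTION

Gaussian boson sampling [1] and other protocols that count photons need squeezed light that is bright and occupies one temporal mode. Filtering cannot supply the second property, because it adds loss. Vaidya *et al.* [2] showed that spontaneous four-wave mixing in silicon nitride microrings comes close. They inferred about 4 dB of on-chip quadrature squeezing under continuous pumping. In a second, pulsed ring they measured $g^{(2)}=1.95(1)$, where a single mode would give 2 [3]. They noted that self- and cross-phase modulation (SPM and XPM) alter the mode structure, and left open the best operating point.

At low gain, ways to improve the purity are known. A short pulse in a ring with equal linewidths gives a spectral purity of about 92% [4]. Vernon *et al.* [5] exceeded this by broadening the pump resonance. Christensen *et al.* [6] did so by shaping the input to shorten the intracavity pump, and Burridge *et al.* [7] measured 98% with that method. Searches over multi-pulse waveforms followed [8]. This work rests on first-order perturbation theory, in which SPM and XPM are absent.

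At high gain, multimode calculations for pulsed parametric cavities favour short or broadband pumps [9, 10], and Gaussian pumps have been optimized for intracavity squeezing [11]. Numerical models now include the Kerr shifts [12, 13]. The closest work is that of Kim, Jeon and Sohn [12], whose simulations show that SPM and XPM degrade a strongly driven ring and that detuning the pump mitigates this. Brusaschi *et al.* [14] have characterized the regime experimentally up to about 16 photons per pulse. These studies tune a few parameters of a chosen waveform. We know of no earlier bound on the purity that covers all waveforms.

Here we give such bounds, together with pulses that meet them. We use the model of [2, 15], with Hamiltonian

$$H_{\rm NL}=-\hbar\Lambda\Big[(b_P^2b_S^\dagger b_I^\dagger+{\rm H.c.})+\tfrac12 b_P^{\dagger2}b_P^2+2b_P^\dagger b_P(b_S^\dagger b_S+b_I^\dagger b_I)\Big].\tag{1}$$

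The pump is classical and undepleted. Signal and idler share an amplitude decay rate $\Gamma$ and an escape efficiency $\eta$, and time is measured in units of $1/\Gamma$. The pump resonance has decay rate $\gamma\Gamma$ and escape efficiency $\eta_P$, so an ordinary ring has $\gamma=1$. Dispersion enters through $\Delta=(\omega_S+\omega_I-2\omega_P)/2\Gamma$.

An input $f(t)$ of finite energy $E$ drives the scaled pump amplitude $\alpha=\sqrt{\Lambda/\Gamma}\,\langle b_P\rangle$ according to

$$\dot\alpha=-\gamma\alpha+i|\alpha|^2\alpha+f,\qquad E=\frac{E_0W}{\gamma},\qquad W=\int|f|^2dt,\qquad E_0=\frac{\hbar\omega_P\Gamma}{2\eta_P\Lambda}.\tag{2}$$

The quantity $g(t)=|\alpha|^2$ is the gain parameter of [2], and is proportional to the circulating power. Put $\ell(t)=\int_{-\infty}^tg$ and $\beta=\alpha e^{-i\ell+i\Delta t}$. Removing the same phase from the signal and idler, we find that $\mathbf a=(a_S,a_I^\dagger)^T$ obeys

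$$\dot{\mathbf a}=(M-1)\mathbf a+\sqrt2\,\mathbf a_{\rm in},\qquad \mathbf a_{\rm out}=\sqrt2\,\mathbf a-\mathbf a_{\rm in},\qquad M=i\begin{pmatrix}|\beta|^2&\beta^2\\-\beta^{*2}&-|\beta|^2\end{pmatrix}.\tag{3}$$

The bus and scattering channels have been combined into one. The bus field is recovered by a beam splitter of transmission $\eta$ [9, 12].

Before this beam splitter, the output is a product of two-mode squeezed vacua with parameters $r_1\ge r_2\ge\dots$ and occupations $n_k=\sinh^2r_k$. We define the pair number $n$, the effective squeezing $r$ and the impurity $\varepsilon$ by

$$n=\sum_kn_k=\sinh^2r,\qquad \varepsilon=2-g^{(2)}=1-\frac{\sum_kn_k^2}{n^2}.\tag{4}$$

Loss leaves $g^{(2)}$ unchanged. The least on-chip quadrature variance, relative to vacuum, is $V=1-\eta+\eta e^{-2r_1}$. The statements below are proved in the Supplementary Materials.

## RESULTS

### Temporal mode structure

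Let $U(t,s)$ be the $2\times2$ propagator generated by $M$. For $s<t$ define

$$\sinh d(s,t)=|U_{12}(t,s)|,\qquad S(s,t)=4e^{-2(t-s)}\sinh^2d(s,t).\tag{5}$$

Thus $d(s,t)$ is the squeezing that a closed ring would accumulate between $s$ and $t$. For every pump, at any gain, $n=\iint_{s<t}S$ and

$$2-g^{(2)}=\frac{2}{n^2}\int_{x_1<x_2<x_3<x_4}S(x_1,x_2)\,S(x_3,x_4)\left[1+e^{-4(x_3-x_2)}\right]d^4x.\tag{6}$$

To interpret this, draw two time intervals independently from the density $S/n$. The impurity lies between one and two times the probability that they are disjoint. In particular, no pump of finite energy gives $g^{(2)}=2$ exactly.

Suppose that $\Delta=0$ and $\beta$ is real, so that the pump follows its own Kerr-shifted resonance. We call this a *tracking* pump. It is the pulsed analogue of the continuous-wave protocol of [2]. For such a pump $\sinh d(s,t)=\ell(t)-\ell(s)$, so first-order perturbation theory is exact and the purity depends only on the shape of $g$.

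The free ring-down after an impulsive input is of this type. An impulsively pumped ring with $\gamma=1$ and $\Delta=0$ therefore has purity $11/12$ at every gain.

### Limit set by circulating power

Let $\hat g=\max_tg(t)$, and define a function $F$ by

$$F(\sinh^2r)=r^2+r\sinh r\cosh r-2\sinh^2r .$$

For all $\gamma$ and $\Delta$, every pump with $\varepsilon<1/2$ satisfies

$$\varepsilon\ \ge\ \frac{2F\big(n(1-\sqrt{2\varepsilon})\big)}{n^2\,\hat g^{2}}.\tag{7}$$

The constant cannot be improved at any brightness. If $\varepsilon_{\min}$ is the infimum of the impurity over pumps with pair number $n$ and peak gain at most $\hat g$, then

$$\lim_{\hat g\to\infty}\hat g^2\,\varepsilon_{\min}=\frac{2}{\sinh^2r}\left(r\coth r+\frac{r^2}{\sinh^2r}-2\right).\tag{8}$$

The limit is attained by nearly rectangular intracavity pulses, chirped to cancel the Kerr mismatch. The right side of Eq. (8) behaves as $4n/45$ at low gain and as $2r/n$ at high gain. It equals 0.065 at 15 dB of generated squeezing ($r=1.727$).

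### Quadrature squeezing with a closed-form pulse

The sharp edges of a rectangular pulse cost a great deal of input energy, so we now construct a smooth pulse. As in [6], we prescribe the intracavity field and solve for the input, here including the Kerr term.

Choose an area $R>0$, a duration $0<\tau<1/2$ and a chirp parameter $0<\kappa\le1$. Put $\lambda=\sqrt{\kappa(2-\kappa)}$ and

$$g(t)=\frac{\sinh R}{\lambda\tau\,[\cosh(2t/\tau)+\cosh R]},\qquad \beta=\sqrt g\,e^{i\kappa\ell}.\tag{9}$$

The value $\kappa=1$ cancels the Kerr mismatch fully, and $\kappa\to0$ gives a tracking pump. By Eq. (2), the required input is

$$f=\sqrt g\;e^{i(1+\kappa)\ell-i\Delta t}\left[\gamma+\frac{\dot g}{2g}+i(\kappa g-\Delta)\right].\tag{10}$$

Write $K=R\coth R-1$, $K'=dK/dR$ and $\zeta=\sinh(\tau R)/\sinh[(1-\tau)R]$. Then

$$\sinh r_1\ge\frac{\pi\tau}{\sin\pi\tau}\,\frac{(1-\zeta^2)\sinh[(1-\tau)R]}{\lambda},\qquad
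\varepsilon\le\frac{2\tau^2K}{\lambda^2(1-\tau^2)(1-\zeta^2)^2\,n},\tag{11}$$

$$W=\frac1{\tau^2}\left[\frac{K'}{2\lambda}+\frac{\kappa^2}{\lambda^3}\Big(R-\frac32K'\Big)\right]-\frac{2\kappa\Delta K}{\lambda^2\tau}+\frac{(\gamma^2+\Delta^2)R}{\lambda}.\tag{12}$$

These relations involve no expansion in the gain or the duration. They show that an unmodified ring can generate any amount of squeezing with $g^{(2)}$ arbitrarily close to 2, for either sign of dispersion.

For example, take $R=7/4$, $\tau=1/7$ and $\kappa=2/5$, with $\gamma=1$ and $\Delta=0$. Then $\sinh r_1>2.714$, which is more than 14.9 dB before loss. Also $\varepsilon<0.0079$ and $W=35.4$. The table applies this pulse to the pulsed ring of [2], and to a ring with the same intrinsic loss and a stronger coupler.

| Loaded $Q$ | $\eta$ | Pulse energy | On-chip squeezing | $g^{(2)}$ |
|---|---|---|---|---|
| $8\times10^5$ (ring of [2]) | 0.80 | 0.97 nJ | $>6.4$ dB | $>1.992$ |
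| $2\times10^5$ | 0.95 | 3.3 nJ | $>10.9$ dB | $>1.992$ |

In the first row the intracavity pulse has a full width at half maximum of 0.43 ns. Its energy lies within the range of 0.1 to 1 nJ used in [2], and the squeezing is within 0.6 dB of the ceiling set by $\eta$.

### Limit set by pulse energy

Let $E_{\min}$ be the infimum of the energy over all pumps with pair number $n$ and impurity at most $\varepsilon$. For $\Delta=0$, $\gamma\ge1$, $0<\varepsilon\le1/8$ and every $n>0$,

$$\max\left\{\gamma r,\ 10^{-9}\,\frac{r^2\min(r,1)}{\gamma n\varepsilon}\right\}\ \le\ \frac{E_{\min}}{E_0}\ \le\ 34\,\gamma r+12\,\frac{r^2\min(r,1)}{\gamma n\varepsilon}.\tag{13}$$

The upper bound comes from the pulse in Eq. (9). Nonzero dispersion changes either side by at most a factor $(1+|\Delta|/\gamma)^2$.

Equation (13) fixes the dependence on brightness, purity and linewidth simultaneously, although its constants are far from sharp. The term $\gamma r$ is the cost of the squeezing itself. The other term is the cost of purity. It grows as $\sqrt n/\varepsilon$ at low gain, and then falls as $(\ln n)^2/(n\varepsilon)$.

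As $\varepsilon\to0$ at fixed $n$, $\gamma$, $\Delta$ and $\kappa$, our pulses achieve $\varepsilon W\le C_\kappa+o(1)$, where

$$C_\kappa=\frac{2K}{n}\left[\frac{K'}{2\lambda^3}+\frac{\kappa^2}{\lambda^5}\Big(R-\frac32K'\Big)\right],\qquad \sinh R=\lambda\sqrt n .\tag{14}$$

At high gain $C_\kappa\sim2\kappa^2r^2/(\lambda^5n)$. This is least at $\kappa=1/3$, where it is $27/5^{5/2}\approx0.48$ times $C_1$. Full cancellation of the Kerr mismatch therefore wastes energy, because it holds the pump far from its own resonance.

Omitting the extra chirp is much more costly. Every tracking pump with $\varepsilon<1/2$ obeys

$$\varepsilon\left(\sqrt W+\sqrt3\,n^{1/4}\right)^2\ \ge\ \frac{\sqrt n}{6}\,\big(1-\sqrt{2\varepsilon}\big)^3.\tag{15}$$

As $\varepsilon\to0$, the best tracking pump thus has $\varepsilon W$ between $\sqrt n/6$ and $C_{\kappa\to0}=2\sqrt n/9$. At 15 dB it needs $\varepsilon W\ge0.45$, whereas $C_{1/2}=0.16$. The advantage of the chirp grows as $n^{3/2}/(\ln n)^2$.

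Finally, suppose that the pump linewidth can also be chosen freely, as proposed in [5], with $\eta_P$ fixed. Every pump satisfies $E\ge2E_0\hat g$. Combining this with Eq. (7), and optimizing Eq. (12) over $\gamma$, gives as $\varepsilon\to0$

$$\frac{2\sqrt{2F(n)}}{n}-o(1)\ \le\ \sqrt\varepsilon\;\inf_\gamma\frac{E_{\min}}{E_0}\ \le\ 2\sqrt{rC_1}+o(1).\tag{16}$$

Linewidth engineering therefore improves the law from $\varepsilon^{-1}$ to $\varepsilon^{-1/2}$, and no further. The two sides of Eq. (16) differ by a factor of 1.6 at low gain and 2.3 at 15 dB.

## DISCUSSION

Earlier analytical routes to unit purity in Kerr rings [5, 6] apply to single photon pairs, and earlier high-gain optimizations [9, 12] are numerical and concern particular waveforms. Equations (9)–(12) give guaranteed performance at every gain. Equations (7), (13) and (16) limit what any other waveform can add, including detuned pulses and pulse trains.

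The circulating-power limit has an exact asymptotic constant. We have not found the exact constant for pulse energy. At fixed linewidth, the factor $10^{-9}$ in Eq. (13) establishes the scaling but is too small to guide a design. Equations (7), (15) and (16) are the useful numerical benchmarks.

The tabulated values are predictions of Eq. (1) and are not measurements. The model omits Raman scattering, thermorefractive noise, backscattering and waveform errors. Noise photons were seen in [2] and would lower a measured $g^{(2)}$. The model also requires pulses much longer than a round trip and far fewer generated photons than pump photons, so its asymptotic regimes apply only while those conditions hold.

Observing the quadrature squeezing requires a local oscillator matched to the first pair of Schmidt modes. Pump shaping does not change the photon number difference squeezing, whose noise reduction factor remains $1-\eta$.

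## Materials and methods

The parameters are those of the pulsed ring in [2]: wavelength 1554.2 nm, $Q=8\times10^5$, $\eta=\eta_P=0.8$, radius 200 μm and nonlinear parameter $\gamma_{\rm NL}\approx1\ ({\rm W\,m})^{-1}$. We assume $\Delta=0$.

The free spectral range of 117 GHz in the supplement of [2] gives $v_g=1.47\times10^8$ m/s. The value of 175 GHz in its main text would lower our energies. With circumference $L$, $\Gamma=\omega/2Q=7.6\times10^8\ {\rm s}^{-1}$ and $\Lambda\approx\hbar\omega v_g^2\gamma_{\rm NL}/L$, we obtain $E_0\approx27.5$ pJ. The second row of the table has $E_0\approx93$ pJ. These energies inherit the uncertainty in $\gamma_{\rm NL}$.

In the example $\lambda=4/5$, $K=0.8590$, $K'=0.8375$ and $\zeta=0.1186$. The impurity bound uses $n\ge\sinh^2r_1$. All numbers come from substitution into closed formulas.

## References

1. C. S. Hamilton *et al.*, Phys. Rev. Lett. **119**, 170501 (2017).
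2. V. D. Vaidya *et al.*, Sci. Adv. **6**, eaba9186 (2020); arXiv:1904.07833.
3. A. Christ *et al.*, New J. Phys. **13**, 033027 (2011).
4. L. G. Helt, Z. Yang, M. Liscidini, J. E. Sipe, Opt. Lett. **35**, 3006 (2010).
5. Z. Vernon *et al.*, Opt. Lett. **42**, 3638 (2017).
6. J. B. Christensen, J. G. Koefoed, K. Rottwitt, C. J. McKinstrie, arXiv:1711.02401.
7. B. Burridge, I. I. Faruque, J. Rarity, J. Barreto, arXiv:2004.13168.
8. L. Rodda, B. M. Burridge, J. Barreto, I. I. Faruque, arXiv:2404.03986.
9. C. Cui, C. N. Gagatsos, S. Guha, L. Fan, arXiv:2007.07387.
10. O. Tziperman, V. R. Christiansen, I. Kaminer, K. Mølmer, arXiv:2312.04394.
11. C. Vendromin, M. M. Dignam, arXiv:2007.10514.
12. Y. Kim, S. Jeon, Y.-I. Sohn, arXiv:2408.10776.
13. M. Sloan *et al.*, "High-gain squeezing in lossy resonators: an asymptotic-field approach," Phys. Rev. A (2025).
14. E. Brusaschi, M. Liscidini, M. Galli, D. Bajoni, M. Borghi, arXiv:2510.04300.
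15. Z. Vernon, J. E. Sipe, Phys. Rev. A **92**, 033840 (2015).
16. R. Romanov, Trans. Amer. Math. Soc. **369**, 1061 (2017).

# Supplementary Materials

## S1. Second-order correlation

### Preliminaries

Inputs of finite energy correspond to functions $\beta\in H^1(\mathbb R)$, which are continuous and vanish at infinity. Equation (2) gives $f=e^{i\ell-i\Delta t}[\dot\beta+(\gamma-i\Delta)\beta]$. The cross term proportional to $\gamma$ is a total derivative, so

$$W=\int\big(|\dot\beta-i\Delta\beta|^2+\gamma^2|\beta|^2\big)dt.\tag{S1}$$

Since $|\dot\beta-i\Delta\beta|\ge\big|\frac{d}{dt}|\beta|\big|$, we have $W\ge\gamma\int|\dot g|\ge2\gamma\hat g$. This is the bound $E\ge2E_0\hat g$.

Equation (3) depends only on $\beta$. At fixed $\beta$, the triangle inequality shows that $\sqrt W$ differs from its value at $\Delta=0$ by at most a factor $1+|\Delta|/\gamma$. This proves the remark on dispersion after Eq. (13).

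The propagator lies in $SU(1,1)$, so $\|U(t,s)\|=\|U(s,t)\|=e^{d(s,t)}$. Hence $d$ extends to a symmetric function obeying the triangle inequality. The Hermitian part of $M$ has norm $g$, so

$$d(s,t)\le|\ell(t)-\ell(s)|.\tag{S2}$$

By Eq. (3), the kernel taking $a_{I,\rm in}^\dagger$ to $a_{S,\rm out}$ is $B(t,s)=2e^{-(t-s)}U_{12}(t,s)$ for $t>s$, and zero otherwise. Its singular values are the $\sinh r_k$. Therefore $n=\|B\|_{\rm HS}^2=\iint S$.

Put $A=\ell(\infty)$. Convexity gives $\sinh^2x\le(x/A)\sinh^2A$ on $[0,A]$. Also $\iint_{s<t}4e^{-2(t-s)}[\ell(t)-\ell(s)]=A$. Together with Eq. (S2), these give

$$n\le\sinh^2A,\qquad\text{that is,}\qquad \int g\,dt\ge r.\tag{S3}$$

Now suppose $\beta^2=ge^{2i\kappa\ell}$. Removing the phase $e^{i\kappa\ell}$ from both modes turns $M$ into $gN$, where

$$N=i\begin{pmatrix}1-\kappa&1\\-1&\kappa-1\end{pmatrix},\qquad N^2=\lambda^2 .$$

Exponentiating,

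$$\sinh d(s,t)=\lambda^{-1}\sinh\big(\lambda[\ell(t)-\ell(s)]\big).\tag{S4}$$

For $\kappa=0$ the right side is $\ell(t)-\ell(s)$.

### Derivation of Eq. (6)

The Cauchy–Binet formula gives

$$\frac{\varepsilon n^2}{2}=\sum_{j<k}n_jn_k=\int_{t_1<t_2}\int_{s_1<s_2}\big|B(t_1,s_1)B(t_2,s_2)-B(t_1,s_2)B(t_2,s_1)\big|^2 .$$

By causality, only two orderings contribute.

If $s_1<t_1<s_2<t_2$, the second product vanishes. The integrand is $S(s_1,t_1)S(s_2,t_2)$.

If $s_1<s_2<t_1<t_2$, both products carry the factor $4e^{-(t_1+t_2-s_1-s_2)}$. Let $(u(t),v(t))$ be the first row of $U(t,0)$. Since $\det U=1$, we have $U_{12}(t,s)=u(s)v(t)-u(t)v(s)$. The Plücker identity for these $2\times2$ determinants reads

$$U_{12}(t_1,s_1)U_{12}(t_2,s_2)-U_{12}(t_1,s_2)U_{12}(t_2,s_1)=U_{12}(s_2,s_1)U_{12}(t_2,t_1).$$

The integrand is therefore $S(s_1,s_2)S(t_1,t_2)e^{-4(t_1-s_2)}$.

Adding the two cases proves Eq. (6). The argument uses only integrability of $g$. It also applies to the restriction of $B$ to $I\times I$, for any interval $I$.

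As a check, take the ring-down $g=2Ae^{-2t}$ for $t>0$, with $\kappa=0$. The integrals give $n=A^2/2$ and $\sum_{j<k}n_jn_k=A^4/96$. Thus $\varepsilon=1/12$ for all $A$, in agreement with the low-gain value [4, 5].

### An inequality used in all lower bounds

Under the density $S/n$, choose $t_0$ so that an interval has equal probability $p$ of lying wholly before and wholly after $t_0$. Such a time exists by continuity. Equation (6) gives $\varepsilon\ge2p^2$.

Let $\langle\cdot\rangle$ denote the average over $s<t_0<t$ with the probability density $4e^{-2(t-s)}$. Then $\langle\sinh^2d\rangle=n(1-2p)$, so

$$n(1-\sqrt{2\varepsilon})\le\langle\sinh^2d\rangle\le n.\tag{S5}$$

The exponentials in Eq. (6) combine to $2e^{-2(x_4-x_1)}\cosh[2(x_3-x_2)]$. Replace the hyperbolic cosine by 1, and keep only $x_1<t_0<x_4$. This gives

$$\varepsilon n^2\ge2\langle J\rangle,\qquad J(s,t)=8\iint_{s<x<y<t}\sinh^2d(s,x)\,\sinh^2d(y,t)\,dx\,dy.\tag{S6}$$

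## S2. Circulating power

### Lower bound

Fix $s<t$ and put $D=d(s,t)$. Define

$$m(x)=\min\Big\{D,\ \max_{s\le x'\le x}d(s,x')\Big\}.$$

This function rises from 0 to $D$, with $0\le\dot m\le\hat g$ by Eq. (S2). At almost every $x$ with $\dot m>0$ we have $d(s,x)=m(x)$, and hence $d(x,t)\ge D-m(x)$.

Insert the factor $\dot m(x)\dot m(y)/\hat g^2\le1$ into $J$ and change variables:

$$\hat g^2J\ge8\iint_{0<\rho<\sigma<D}\sinh^2\rho\,\sinh^2(D-\sigma)\,d\rho\,d\sigma=F(\sinh^2D).\tag{S7}$$

To verify the last equality, note that the double integral is a convolution with Laplace transform $4/[z^3(z^2-4)^2]$. Its inverse is $(D^2+1-\cosh2D)/8+D\sinh(2D)/16$.

Differentiating,

$$F'(\sinh^2D)=8\int_0^D\sinh^2\rho\;\frac{\sinh^2(D-\rho)}{\sinh2D}\,d\rho .$$

The fraction increases with $D$, because $\coth(D-\rho)>\coth2D$. Thus $F$ is increasing and convex. Jensen's inequality and Eqs. (S5)–(S7) now give Eq. (7).

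### Attainment

Take $\beta=\sqrt g\,e^{i\ell}$, where $\sqrt g$ is a trapezoid of height $\sqrt{\hat g}$ with edges of duration $\hat g^{-2}$. Let $\int g=R$, and let $T=O(1/\hat g)$ be the total duration. By Eq. (S4), $d(s,t)=\ell(t)-\ell(s)$.

Intervals containing the whole pulse contribute $e^{-2T}\sinh^2R$ to the pair number, and Eq. (S3) bounds the pair number by $\sinh^2R$. By continuity, some $R=r+o(1)$ gives exactly $n$.

In Eq. (6), bound the bracket by 2 and integrate over $x_1$ and $x_4$. This gives

$$\varepsilon n^2\le16\iint_{x<y}\sinh^2\ell(x)\,\sinh^2[R-\ell(y)]\,dx\,dy=\frac{2F(n)+o(1)}{\hat g^2}.$$

Together with Eq. (7), this proves Eq. (8).

## S3. The closed-form pulse

### Squeezing and impurity

Put $h=\lambda g$, $\rho=\lambda\ell$ and $w=e^{2t/\tau}$. Integrating Eq. (9) gives

$$e^{2\rho}=\frac{1+we^R}{1+we^{-R}},\qquad h=\frac{2\sinh\rho\,\sinh(R-\rho)}{\tau\sinh R}.\tag{S8}$$

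Any Möbius map $\mu$ satisfies $[\mu(w)-\mu(w')]^2=\mu'(w)\mu'(w')(w-w')^2$. Applied to Eq. (S8), this yields

$$\sinh[\rho(t)-\rho(s)]=\tau\sqrt{h(t)h(s)}\,\sinh[(t-s)/\tau].$$

By Eq. (S4), up to phases depending separately on $t$ and $s$,

$$B(t,s)=\frac\tau\lambda\sqrt{h(t)h(s)}\left[e^{(1-\tau)(t-s)/\tau}-e^{-(1+\tau)(t-s)/\tau}\right],\qquad t>s.\tag{S9}$$

We need the standard integral

$$Q(a)=\int h\,e^{2at/\tau}dt=\frac{\pi\sinh aR}{\sin\pi a},\qquad|a|<1.$$

Using $dt=d\rho/h$ in Eq. (S8), we also find

$$\int h^2dt=\frac K\tau,\qquad\int\Big(\frac{d\sqrt h}{dt}\Big)^2dt=\frac{K'}{2\tau^2},\qquad\int h^3dt=\frac{R-3K'/2}{\tau^2}.\tag{S10}$$

Substitution into Eq. (S1) gives Eq. (12).

For $t<s$ the expression in Eq. (S9) is negative, while $B=0$. It is therefore a lower bound on $B$ everywhere. Test $B$ between the positive functions $\phi(t)=\sqrt h\,e^{(1-\tau)t/\tau}$ and $\phi(-s)$, each of squared norm $Q(1-\tau)$:

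$$\sinh r_1\ge\frac\tau\lambda\,\frac{Q(1-\tau)^2-Q(\tau)^2}{Q(1-\tau)}=X(1-\zeta^2),\qquad X=\frac{\tau Q(1-\tau)}\lambda .$$

This is the first bound in Eq. (11).

For the second, drop the negative term in Eq. (S9) and substitute into Eq. (6). Extending the $x_1$ and $x_4$ integrals to the whole line gives

$$\varepsilon n^2\le\frac{2\tau^2X^2}{\lambda^2}\int_0^\infty\left[e^{-2(1-\tau)y/\tau}+e^{-2(1+\tau)y/\tau}\right]\int h(x)h(x+y)\,dx\,dy .$$

By Cauchy–Schwarz, the inner integral is at most $K/\tau$. Hence $\varepsilon n^2\le2\tau^2X^2K/[\lambda^2(1-\tau^2)]$. The inequality $X^2\le n/(1-\zeta^2)^2$ completes Eq. (11).

The argument for Eq. (S3) also gives $n\le\sinh^2R/\lambda^2$. Thus $\sinh R\to\lambda\sqrt n$ as $\tau\to0$ at fixed $n$. Multiplying Eqs. (11) and (12) then yields Eq. (14).

For $\kappa=1$, impurity at most $\varepsilon$ is reached with $W/\gamma=[\gamma r+C_1/(\gamma\varepsilon)](1+o(1))$. Minimizing over $\gamma$ gives the upper bound in Eq. (16).

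### Upper bound in Eq. (13)

Take $\kappa=1$ and $\tau^2=\min\{1/16,\ \varepsilon n/[3K(2r)]\}$. Then $\zeta\le\tau/(1-\tau)\le1/3$, and

$$X(1-\zeta^2)\ge\frac{\sinh R\,\sinh[(1-2\tau)R]}{\sinh[(1-\tau)R]}\ge\sinh(R/2).$$

The pair number is continuous in $R$ and vanishes as $R\to0$. Hence some $R\le2r$ gives exactly $n$.

By Eq. (11), the impurity is at most $2.7\tau^2K(2r)/n\le\varepsilon$. By Eq. (12),

$$W\le\gamma^2R+\frac R{\tau^2}\le2\gamma^2r+32r+\frac{6rK(2r)}{\varepsilon n}.$$

The bound follows from $K(2r)\le2r\min(r,1)$ and $\gamma\ge1$.

## S4. Tracking pumps

Fix $s<t$. Put $a=\ell(t)-\ell(s)$ and $u(x)=\ell(x)-\ell(s)$. Let $k$ be the symmetric kernel on $[s,t]^2$ equal to $u(x)[a-u(y)]$ for $x<y$. Then

$$J=4\iint k^2,\qquad\iint k(x,y)g(x)g(y)\,dx\,dy=\frac{a^4}{12}.$$

Cauchy–Schwarz gives $J\ge a^8/(36H^2)$, where $H=\int_s^tg^2$.

Next integrate by parts, and use $\int(u-a/2)^2g\,dx=a^3/12$:

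$$H=\frac a2[g(s)+g(t)]-2\int_s^t\Big(u-\frac a2\Big)\beta\dot\beta\,dx\le aY,\qquad Y=\frac{g(s)+g(t)}2+\sqrt{\frac{aW}3}.$$

Thus $J\ge a^6/(36Y^2)$, read as zero when $a=0$. Hölder's inequality gives $\langle J\rangle\ge\langle a^2\rangle^3/(36\langle Y\rangle^2)$.

Both $\langle a\rangle$ and $\langle g(s)+g(t)\rangle/2$ equal $\int e^{-2|x-t_0|}g(x)\,dx$. Since $\langle a^2\rangle\le n$, it follows that $\langle Y\rangle\le\sqrt n+n^{1/4}\sqrt{W/3}$. Equations (S5) and (S6) now give Eq. (15).

## S5. Pulse energy for arbitrary pumps

Equations (S1) and (S3) give $E/E_0\ge\gamma r$. For the other lower bound in Eq. (13), take any pump with impurity $\varepsilon\le1/8$, and set

$$W_1=\int\big(|\dot\beta|^2+|\beta|^2\big)dt\le W,\qquad Z=\sqrt{\varepsilon nW_1},\qquad\theta=\frac{\min(r,1)}{16}.$$

We will show that $r/5\le1340\,Z/\sqrt\theta$. The method is to cover the pulse by intervals on which the rank-one matrix $M$ is nearly constant. Coverings of this kind are used to bound the growth of canonical systems [16]. Here each interval must cost either energy or purity.

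### Cells

For an open interval $I$ of length $T_I$, put $A_I=\int_Ig$ and $W_I=\int_I(|\dot\beta|^2+|\beta|^2)$. Call $I$ a *cell* if $A_I>0$ and

$$400\,T_I^2W_I=\min(A_I,1/A_I).\tag{S11}$$

Every cell has $T_I\le1/20$, since $W_I\ge A_I$.

Every point with $g>0$ is the centre of a cell. Indeed, the left side of Eq. (S11) is the smaller for very short intervals, and is at least the right side at length $1/20$.

On a cell, put $g_0=A_I/T_I$. We claim that

$$\tfrac34g_0(y-x)\le\sinh d(x,y)\le\tfrac54g_0(y-x)\qquad(x<y\text{ in }I).\tag{S12}$$

Choose a value $\beta_0$ of $\beta$ on $I$ with $|\beta_0|^2=g_0$. Then $|\beta-\beta_0|\le\sqrt{T_IW_I}=\delta\sqrt{g_0}$ on $I$, where $\delta=\min(1,1/A_I)/20$.

Since $M=i(\beta,-\beta^*)^T(\beta^*,\beta)$, the Dyson series is

$$U_{12}(y,x)=\sum_{k\ge1}i^k\int_{y>t_1>\dots>t_k>x}\beta(t_1)\beta(t_k)\prod_{j=1}^{k-1}2i\,{\rm Im}\big[\beta^*(t_j)\beta(t_{j+1})\big]\,d^kt .$$

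Each factor in the product has modulus at most $4\delta(1+\delta)g_0\le0.21/T_I$. In units of $g_0(y-x)$, the first term differs from $i\beta_0^2(y-x)$ by at most $0.103$. The other terms sum to at most $1.05^2\sum_{k\ge2}0.21^{k-1}/k!<0.125$. This proves Eq. (S12).

Now choose $c>0$ with $\int_{\{g<c\}}g\le r/20$. Cover the compact set $\{g\ge c\}$ by a minimal finite family of cells. No point lies in more than two of them, so $\sum_IW_I\le2W_1$. Call a cell *large* if $A_I\ge\theta$, and *small* otherwise.

### Large cells

Let $B_I$ be the restriction of $B$ to $I\times I$, with squared singular values $m_1\ge m_2\ge\dots$. Its squared Hilbert–Schmidt distance from the operators of rank at most one is $p_I=\sum_{k\ge2}m_k$.

Restricting the best rank-one approximation of $B$ to each square gives

$$\sum_Ip_I\le2(n-n_1)\le2\varepsilon n,$$

where the last step uses $\sum n_k^2\le n_1n$.

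Apply Eq. (6) to $B_I$, and use Eq. (S12) and $T_I\le1/20$:

$$p_I\ge\frac{\sum_{j<k}m_jm_k}{\sum_km_k}\ge\frac{32e^{-1/10}(3/4)^4g_0^4T_I^8/10080}{(25/48)\,g_0^2T_I^4}\ge\frac{A_I^2T_I^2}{600}.$$

By Eq. (S11), $\min(A_I^{3/2},A_I^{1/2})\le490\sqrt{p_IW_I}$. By Cauchy–Schwarz, these quantities sum to at most $980Z$.

Let $D_I$ be the diameter of $I$ measured by $d$. Equation (S2) gives $D_I\le A_I$. Equation (S12), with $\sinh x\ge x+x^3/6\ge4x^2/5$, gives $D_I\le\frac54\sqrt{A_I}$. A large cell therefore has $D_I\le\frac54\min(A_I^{3/2},A_I^{1/2})/\sqrt\theta$, and

$$\sum_{\rm large}D_I\le1225\,Z/\sqrt\theta.\tag{S13}$$

### Small cells

By Eq. (S5), $\langle\sinh^2d\rangle\ge n/2$. Pairs with $d<r/2$ contribute at most $\sinh^2(r/2)\le n/4$. Since $\langle J\rangle\le\varepsilon n^2/2$, there is a pair $s<t$ with

$$D=d(s,t)\ge r/2,\qquad J(s,t)\le2\varepsilon n\sinh^2D.\tag{S14}$$

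Call a small cell *central* if it contains a point $x\in(s,t)$ with $D/4\le d(s,x)\le3D/4$. Because $D_I<\theta\le D/8$, all points of a central cell are at distance at least $\theta$ from both $s$ and $t$. In particular, the cell lies in $(s,t)$.

For $x<y$ in a central cell, put $a=d(s,x)$ and $b=d(y,t)$. Then $D\le a+b+\theta$, so

$$\frac{\sinh a\,\sinh b}{\sinh D}\ge\frac{\sinh a\,\sinh b}{\sinh(a+b+\theta)}\ge\frac{\sinh^2\theta}{\sinh3\theta}\ge\frac\theta4 .$$

The middle step holds because the second ratio increases with $a$ and with $b$.

Allowing for double coverage, Eq. (S6) gives $J/\sinh^2D\ge(\theta^2/8)\sum_{\rm central}T_I^2$. Equation (S14) then gives $\sum_{\rm central}T_I^2\le16\varepsilon n/\theta^2$.

A small cell has $D_I\le A_I\le\sqrt{\theta A_I}=20\sqrt\theta\,T_I\sqrt{W_I}$. By Cauchy–Schwarz,

$$\sum_{\rm central}D_I\le20\sqrt{32}\,Z/\sqrt\theta\le115\,Z/\sqrt\theta.\tag{S15}$$

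### Completion of the bound

On $(s,t)$, the function $x\mapsto d(s,x)$ takes every value in $[D/4,3D/4]$. This range has length at least $r/4$. By Eq. (S2), the values taken outside the cells have measure at most $r/20$.

Every remaining value is taken in a large or a central cell, and each cell accounts for a length of at most $D_I$. Equations (S13) and (S15) give $r/5\le1340\,Z/\sqrt\theta$. Hence

$$\varepsilon nW\ge\frac{r^2\min(r,1)}{16\cdot6700^2}>10^{-9}\,r^2\min(r,1),$$

which completes the proof of Eq. (13).
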